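# A short proof of an O(log ℓ)-approximation for 2-connected subgraphs with k terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Korula gave an O(log ℓ · log k)-approximation for finding a cheapest 2-vertex-connected subgraph that contains at least k of ℓ given terminals. Most of their proof concerns pruning a 2-connected graph to a prescribed size. We replace that part by a short averaging argument. It loses a constant factor instead of a factor log k, so the simpler proof also improves the ratio to O(log ℓ).

## 1. Introduction

Graphs are finite, simple and undirected, and all input numbers are rational. A graph is *2-connected* if it has at least three vertices and stays connected after the deletion of any one vertex.

In the **k-2VC problem** we are given an n-vertex graph G, edge costs c ≥ 0, a set S of ℓ terminals, and an integer 1 ≤ k ≤ ℓ. We seek a cheapest 2-connected subgraph containing at least k terminals. We assume that one exists, which can be checked from the blocks of G, and write OPT for its cost.

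### Previous results

Chekuri and Korula [1] proved that k-2VC has an O(log ℓ · log k)-approximation. To my knowledge this is the best previous ratio. They round a linear program, using a theorem of Fleischer, Jain and Williamson [2], to obtain a subgraph with low cost per terminal. The difficulty is that this subgraph may be far too large and must be pruned. Their pruning needs:

- a theorem on low-density cycles through at least two terminals, with a separate case analysis to make it algorithmic;
- a procedure that merges clusters in log k tiers;
- a two-part charging argument for the cost of the clusters.

Nutov [6] gave a short reduction for the case S = V(G), with expected ratio O(σ log k). Here σ is the stretch of a probabilistic embedding into spanning trees. His proof relies on such an embedding and on an approximation algorithm for node-weighted k-Steiner tree. Even with the optimal stretch σ = O(log n), recently announced by Hajiaghayi [3], this route gives O(log n · log k).

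For the easier edge-connected problem, Lau, Naor, Salavatipour and Singh [5] obtained O(log n · log k) using nowhere-zero 6-flows. Khani and Salavatipour [4] later obtained a logarithmic ratio.

### What is new

**Theorem 1.** *The k-2VC problem has a deterministic polynomial-time approximation algorithm with ratio 26(1 + ⌊log₂ ℓ⌋).*

This implies the main theorem of [1]. It also answers the question, posed in the arXiv version of [1], of whether O(log n) is achievable. The main step is the following pruning theorem.

**Theorem 2.** *Let H be a 2-connected graph with edge costs c ≥ 0 and nonnegative vertex profits of total W. Let 0 < Q ≤ W. In polynomial time one can find a subgraph F of H and two vertices u, v of F such that:*

1. *the vertices of F have total profit at least Q;*
2. *c(F) ≤ 6(Q/W) · c(H);*
3. *F ∪ B is 2-connected for every 2-connected graph B containing u and v.*

The new idea is to keep a partition of *all* edges of H and to measure each part by its surplus, that is, its scaled profit minus its cost. Merging parts does not change the total surplus. The same averaging argument therefore finds an affordable merge at every step, and no loss accumulates.

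This removes all three ingredients listed above, as well as the greedy outer loop of [1]. Beyond textbook facts, the only result we import is the rounding theorem of [2]. It concerns a prescribed terminal set, and [1] uses it in the same way.

Several ideas are kept from [1]: bucketing LP values, merging along cycles, cutting the last cycle into arcs, and attaching an arc to a root by two cheap cycles. Cycle merging is credited there to earlier work, including [5]. The cycle-space argument in Lemma 3 is folklore.

## 2. Pruning

We identify a set of edges with the subgraph it forms. For a function f on edges, f(X) is the sum of f over the edges of X. We use two standard facts.

**(U)** The union of two 2-connected graphs with a common edge is 2-connected.

**(P)** If B is 2-connected and P is a path whose two distinct ends lie in B, then B ∪ P is 2-connected. The path may also meet B elsewhere.

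To check these, delete a vertex. In (U), both graphs stay connected and still share a vertex. In (P), B stays connected, and every remaining vertex of P is still joined along P to an end of P.

**Lemma 3.** *Let K be a graph containing a cycle. Let h be an edge weighting, of arbitrary signs, that is zero on bridges and satisfies h(K) ≥ 0. Then one can find in polynomial time a cycle C with h(C) ≥ 0.*

*Proof.* Let D₁, …, D_d be the fundamental cycles of a spanning forest of K. Choose each independently with probability 1/2, and let Z be the symmetric difference of the chosen cycles. Every non-bridge lies in some D_j, so it lies in Z with probability exactly 1/2. Hence

$$\mathbb E\,h(Z)=h(K)/2\ge 0 .$$

The set Z is empty only when nothing is chosen, and that outcome contributes zero. So some nonempty Z has h(Z) ≥ 0. All degrees in Z are even, so Z splits into edge-disjoint cycles, and one of them has h(C) ≥ 0.

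To find Z deterministically, decide D₁, …, D_d in order. Choose D_j if this keeps the conditional expectation of h(Z) nonnegative; otherwise omitting it does. These expectations are easy to compute: an edge in an undecided cycle has probability 1/2, and all other edges are determined. If none of D₁, …, D_{d−1} is chosen, the conditional expectation is h(D_d)/2 ≥ 0, so D_d is chosen. Thus Z is nonempty. ∎

Now let H be 2-connected, and let g be an edge weighting with g(H) ≥ 0. Call a partition of E(H) **good** if each part X either is a single edge, or is 2-connected and has g(X) ≥ 0. Different parts may share vertices.

**Lemma 4.** *Given a good partition with at least two parts, one can find in polynomial time a cycle C such that:*

- *at least two parts share an edge with C;*
- *the union Y of all parts sharing an edge with C is 2-connected and has g(Y) ≥ 0.*

*Merging these parts into Y therefore gives a good partition with fewer parts.*

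*Proof.* Choose a spanning tree T_X of each part X, and let K be the union of these trees.

We first show that each T_X has an edge e_X that is not a bridge of K. Let R be a connected component of the graph formed by the edges outside X. Then R and X share two distinct vertices a and b, since otherwise H would be disconnected or have a cut vertex. As parts are connected, R is a union of parts. The trees of those parts join a to b without using an edge of T_X. So any edge on the a–b path in T_X can serve as e_X.

Put h(e_X) = g(X) for every part X, and put h = 0 on all other edges of K. Then h(K) = g(H) ≥ 0, and Lemma 3 gives a cycle C in K with h(C) ≥ 0. Since each T_X is a tree, C has edges in at least two parts.

Every part X that shares an edge with C satisfies

$$g(X)\ \ge\ h(C\cap X).$$

Indeed, if e_X ∈ C, the two sides are equal. Otherwise X has more than one edge, so g(X) ≥ 0 = h(C ∩ X). Summing over these parts gives g(Y) ≥ h(C) ≥ 0.

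Finally, Y consists of C together with 2-connected graphs that each share an edge with C. By (U), it is 2-connected. ∎

**Proof of Theorem 2.** Assign the profit of each vertex to one incident edge, and let the *weight* w(e) be the total profit assigned to e. Then w(H) = W, and the vertices of any edge set X have profit at least w(X).

If some edge uv has weight at least Q, let F consist of the vertices u and v and no edges. All three conclusions then hold. So assume that every edge has weight less than Q.

*Merging.* Put

$$\rho=c(H)/W,\qquad g=\rho w-c ,$$

so that g(H) = 0. Start with the partition into single edges, and apply Lemma 4 until some part has weight at least Q. Until then there are at least two parts, because w(H) ≥ Q. The process ends after fewer than |E(H)| merges.

Let C be the cycle used in the last merge, let X₁, …, X_m be the parts merged, and let Y be their union. Then

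$$w(X_j)<Q\ \text{ for all } j,\qquad w(Y)\ge Q,\qquad c(C)\le c(Y)\le \rho\,w(Y).$$

*Cutting.* Choose an edge e_j ∈ X_j ∩ C for each j, and number the parts so that e₁, …, e_m occur in this order around C. Split X₁, …, X_m into consecutive groups, closing a group as soon as its weight reaches Q. Add any leftover parts to the last closed group. Every group now has weight in [Q, 3Q).

Partition the edges of C into consecutive arcs, one per group, so that each arc contains the edges e_j of its group. If there is only one group, its arc is all of C.

For each group, form the union of its parts and its arc. The costs of these subgraphs sum to at most

$$c(Y)+c(C)\le 2\rho\,w(Y).$$

The group weights sum to w(Y). Hence one of these subgraphs, F, costs at most 2ρ times the weight of its group. It has profit at least Q and cost at most 6ρQ, which proves conclusions 1 and 2.

Let u and v be the ends of its arc. If the arc is all of C, take any two distinct vertices of C and view C as two u–v paths. Let B be a 2-connected graph containing u and v. By (P), adding the arc to B preserves 2-connectivity. Each part in the group either is an edge of the arc, or is 2-connected and shares an edge with the arc. By (U), F ∪ B is 2-connected. ∎

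## 3. The approximation algorithm

We use the rounding theorem for vertex-connectivity requirements in {0, 1, 2}, in its single-root case. For disjoint vertex sets A and A′, write x(A, A′) for the sum of x over the edges between them.

**Theorem 5** (Fleischer, Jain and Williamson [2]). *Let G = (V, E) have edge costs c ≥ 0, let r ∈ V, and let T ⊆ V − r. Suppose that x ∈ [0,1]^E satisfies*

$$x(A,A')+|V\setminus(A\cup A')|\ \ge\ 2 \tag{1}$$

*for all disjoint A, A′ ⊆ V with r ∈ A and A′ ∩ T ≠ ∅. Then one can find in polynomial time a subgraph of cost at most 2 c·x that contains two internally vertex-disjoint r–t paths for each t ∈ T.*

**Proof of Theorem 1.** Fix an optimal solution H\*. The algorithm makes two guesses, each from polynomially many options. It tries all options, skips those for which the construction below is infeasible, and returns the cheapest result. Every completed run gives a feasible solution, so it suffices to bound the cost for the correct guesses.

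**Step 1: choose a root.** Guess an edge ab of H\* and subdivide it, in both G and H\*, by a new non-terminal r. Split its cost between ra and rb.

Call a subgraph *rooted* if it is 2-connected and contains r. Since r has degree two, every rooted subgraph contains ra and rb. By (U), **a union of rooted subgraphs is rooted**. Undoing the subdivision turns a rooted subgraph into a 2-connected subgraph of the original graph, with the same cost and terminals.

For each vertex v ≠ r, compute by minimum-cost flow a cheapest cycle C_v through r and v, if there is one. Put C_r = C_a. Any two vertices of H\* lie on a cycle of H\*, so

$$L:=\max_{v\in V(H^*)}c(C_v)\ \le\ \mathrm{OPT}.$$

Guess L among the values c(C_v). Delete every vertex that lies on no cycle through r of cost at most L. The graph H\* survives, and so does C_v for every surviving v. From now on, G and S denote the surviving graph and terminals, so |S| ≤ ℓ.

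**Step 2: solve one linear program.** The variables are x_e ≥ 0 for each edge, and a number y_t ∈ [0,1] and a flow f_t for each terminal t. Minimize c·x subject to the following constraints:

- ∑_t y_t ≥ k;
- f_t is an r–t flow of value 2y_t;
- f_t sends at most min{x_e, y_t} through each edge e, counting both directions;
- f_t sends at most y_t through each vertex other than r and t.

This is a linear program of polynomial size. The incidence vectors of the edges and terminals of H\* extend to a feasible solution. Hence an optimal solution, which we now fix, has c·x ≤ OPT.

For i = 0, …, ⌊log₂ ℓ⌋, define

$$S_i=\{t\in S:\ 2^{-i-1}<y_t\le 2^{-i}\},\qquad Q_i=\sum_{t\in S_i}y_t\ \le\ 2^{-i}|S_i| .$$

A terminal in none of these buckets has y_t < 1/ℓ. Therefore

$$\sum_i Q_i>k-1. \tag{2}$$

**Step 3: round and prune each nonempty bucket.** Put x′_e = min{1, 2^{i+1}x_e}. For t ∈ S_i, the flow f_t/y_t has value 2. It sends at most x′_e through each edge e, and at most 1 through each vertex other than r and t. For disjoint sets A ∋ r and A′ ∋ t, every r–t path uses an edge between A and A′ or a vertex outside A ∪ A′. Thus x′ satisfies (1) with T = S_i.

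Theorem 5 now gives a subgraph containing a cycle through r and t for each t ∈ S_i. Let H_i be the union of one such cycle for each t. It is rooted, contains S_i, and satisfies

$$c(H_i)\ \le\ 2\,c\cdot x'\ \le\ 2^{i+2}\,\mathrm{OPT}.$$

Apply Theorem 2 to H_i with Q = Q_i, giving profit 1 to the vertices of S_i and profit 0 to all others. We obtain vertices u, v and a subgraph F_i containing at least Q_i terminals of S_i, with

$$c(F_i)\ \le\ 6\,\frac{Q_i}{|S_i|}\,c(H_i)\ \le\ 6\cdot 2^{-i}\cdot 2^{i+2}\,\mathrm{OPT}\ =\ 24\,\mathrm{OPT}.$$

The graph C_u ∪ C_v is rooted and contains u and v. By conclusion 3 of Theorem 2, the graph R_i = F_i ∪ C_u ∪ C_v is rooted too. It costs at most 24 OPT + 2L ≤ 26 OPT.

**Step 4: take the union.** The union of the graphs R_i is rooted and costs at most 26(1 + ⌊log₂ ℓ⌋) OPT. The buckets are disjoint, so by (2) it contains more than k − 1 terminals, and hence at least k. Undo the subdivision and output the result. Every step takes deterministic polynomial time. ∎

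## 4. Two extensions

The same proof covers the two variants mentioned in [1].

**Terminal profits.** Suppose that terminal t has profit p_t > 0 and that we need total profit at least k. Use the LP constraint ∑ p_t y_t ≥ k. Prune H_i with the profits p on S_i and the target

$$Q_i=\sum_{t\in S_i}p_ty_t\ \le\ 2^{-i}\sum_{t\in S_i}p_t .$$

The cost bound for R_i is unchanged. Terminals in no bucket have y_t < 1/ℓ, so together they contribute to ∑ p_t y_t at most the largest profit among them. If there are any, add C_t for the most profitable one. The ratio increases by at most 1.

**Edge connectivity.** For k ≥ 2, the 2-edge-connected problem reduces to k-2VC with the same terminals, by a standard construction. Replace each vertex v by a zero-cost clique consisting of v and one new non-terminal for each incident edge. Reattach each original edge to its two new vertices.

A 2-edge-connected solution, together with the cliques of its vertices, becomes 2-connected: deleting a vertex leaves each clique connected and destroys at most one original edge. Conversely, identifying each clique to a single vertex turns a 2-connected solution into a 2-edge-connected one. Both operations preserve cost and lose no terminals, so the ratio of Theorem 1 carries over.
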